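\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^2}\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}\newcommand{\BB}{\mathbb B}
\newcommand{\mO}{\mathcal O}\newcommand{\mB}{\mathcal B}
\newcommand{\mT}{\mathcal T}\newcommand{\mN}{\mathcal N}
\newcommand{\mA}{\mathcal A}\newcommand{\mL}{\mathcal L}
\newcommand{\mD}{\mathcal D}\newcommand{\mE}{\mathcal E}
\newcommand{\mU}{\mathcal U}\newcommand{\mV}{\mathcal V}
\newcommand{\sR}{\mathsf R}\newcommand{\sS}{\mathsf S}
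\newcommand{\sM}{\mathsf M}\newcommand{\sV}{\mathsf V}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\eps}{\varepsilon}\newcommand{\na}{\nabla}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\sym}{sym}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title{Corrected Doi Type Models beyond Logarithmic Dilution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ rigid axisymmetric particles transported by a Stokes flow at volume fraction $\phi$. G\'erard-Varet and H\"ofer derived a correction to the Doi model that describes the orientations up to an error $o(\phi)$, provided $\phi(\log N)^2\to0$. We prove a first order description under the condition $\phi\log N\le c$ for every stationary ergodic hardcore process, with no mixing assumption. For random data generated locally from independent variables, $\phi\log\log N\le c$ suffices. For periodic data $\phi\le c$ suffices, so that the volume fraction may stay fixed as $N\to\infty$. The expansion holds particle by particle, with remainder $O(\phi^{4/3})$ plus the particle radius when the forcing is smooth. The main ingredient is a Lipschitz bound on the fluid velocity along the dynamics. Both $N$-dependent thresholds are optimal for this bound.
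\end{abstract}

\tableofcontents

\section{Introduction}

Doi type models \cite{DE} describe a dilute suspension by a kinetic equation for positions and orientations, coupled to a Stokes equation with an orientation dependent viscosity. G\'erard-Varet and H\"ofer \cite{GVH} showed that these models miss a term of first order in the volume fraction, and expressed this term through the microstructure. Their derivation requires the volume fraction to vanish as the number of particles grows. We study how far this restriction can be lifted.

We use the microscopic model of \cite{GVH}. The reference particle $\mB\subset B_1$ is the closure of a smooth domain that contains $0$ and is invariant under rotations about $e_3$. The particles are $\mB_i=X_i+r\sR_i\mB$, $1\le i\le N$, with $\sR_i\in SO(3)$, and their orientations are $\xi_i=\sR_ie_3$. Given a force $g\in W^{1,q}\cap L^1(\R^3)$, $q>3$, let $u=G*g\in W^{3,q}(\R^3)$ be the flow without particles, where $G$ is the Oseen tensor. Let $\dot H^1_\sigma$ be the space of divergence free fields with norm $\|\na\cdot\|_{L^2}$. The velocity $u_N$ of the suspension is the orthogonal projection of $u$ onto the fields of $\dot H^1_\sigma$ that are rigid on each particle. This is the weak form of the Stokes equations with balance of forces and torques. The particles move according to
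\begin{equation}\label{dyn}
\dot X_i=u_N(X_i),\qquad \dot\sR_i=\na u_N(X_i)\sR_i .
\end{equation}
We set $Z_i=(X_i,\xi_i)$ and $f_N=\frac1N\sum_i\delta_{Z_i}$.

The initial data come from a configuration $\omega=\{(y_k,\zeta_k)\}\subset\R^3\times\Sp$ with $|y_k-y_l|\ge1$ for $k\neq l$, and a bounded $C^{1,\alpha}$ domain $\mO$:
\[
\{Z_i^0\}=\{(X_i^0,\xi_i^0)\}=\{(\eps y_k,\zeta_k):\eps y_k\in\mO\},\qquad r=\delta\eps,\qquad \phi=Nr^3 .
\]
The parameters $\eps,\delta$ are deterministic, and $\sR_i(0)$ is a fixed measurable function of $\xi_i^0$. If $\omega$ has positive density, then $N\simeq\eps^{-3}$ and $\phi\simeq\delta^3$. We distinguish three classes of data, each with its own quantity $\Lambda_\eps$.
\begin{itemize}
\item[(A)] \emph{Arbitrary data}: no further assumption. Here $\Lambda_\eps=|\log\eps|$.
\item[(B)] \emph{Locally generated random data}: $\omega$ is a function of i.i.d.\ variables $(a_n)_{n\in\Gamma}$, indexed by a lattice $\Gamma$, and this function commutes with $\Gamma$-translations. For each $\ell\ge1$ there is an event, determined by $(a_n)_{|n|\le\ell}$ and of probability at least $1-C_0e^{-\ell^\gamma}$, on which these variables determine $\omega$ in a fixed bounded fundamental cell. Here $\gamma>0$ and $\Lambda_\eps=\log|\log\eps|$.
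\item[(C)] \emph{Periodic data}: $\omega$ is invariant under a lattice $\Gamma$. Here $\Lambda_\eps=1$.
\end{itemize}
In (B) and (C) we also allow a translation of $\omega$ by an independent random vector of the cell. A uniform translation makes $\omega$ stationary and ergodic. Class (B) contains i.i.d.\ thinnings and small i.i.d.\ perturbations of lattices, as well as Mat\'ern hardcore processes, with i.i.d.\ orientations. Our dilution condition is
\begin{equation}\label{H}
\delta^3\Lambda_\eps\le c. \tag{H}
\end{equation}
In the three cases it amounts to $\phi\log N\le c$, $\phi\log\log N\le c$ and $\phi\le c$.

\subsection{Previous results}

For a given configuration, the Stokes problem is well understood at fixed volume fraction. We refer to \cite{DG21} for homogenization, \cite{DG22} for large-scale regularity, \cite{H21} for the method of reflections, and to the review \cite{DG23}.

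The derivations of the dynamics in \cite{H18,M19,HS21} concern spheres at vanishing volume fraction. Duerinckx \cite{D23} treated non-spherical particles under the condition $\phi\log N\ll1$. He obtained the spatial density to first order in $\phi$, and the orientations up to an error $O(\phi\log N)$. H\"ofer, Mecherbet and Schubert \cite{HMS} showed on a simplified model that no mean-field equation gives the orientations to first order in a Wasserstein distance.

The closest result is \cite[Theorem 2.6]{GVH}. For stationary ergodic data, it gives $\|f_N-f_\phi\|=o(\phi)$ in a negative Sobolev norm, where $f_\phi$ solves a Doi equation with an additional field $B$. Besides an initial error $o(\phi)$, it assumes
\[
\phi(\log N)^2\to0,\qquad N^{-1/3+1/p}=o(\phi)\quad\text{for some }p>5,
\]
a mixing condition on the two-point correlation, and Lipschitz regularity of $B$ in $\xi$.

The logarithm enters because the interaction kernel $\na^2G$ is homogeneous of degree $-3$, and the distances between particles are controlled by summing its absolute value. Coupling homogenization with the motion of the particles is listed as an open problem in \cite{D23,DG23}. To our knowledge, no earlier derivation allows $\phi\log N\to\infty$, even for periodic data.

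\subsection{Outline of the paper}

The results are stated in Section \ref{sec:main}. The proof has three steps.

\smallskip\noindent\textbf{Step 1, Subsections \ref{sec:local} and \ref{sec:trunc}.} We smear out the particle stresses and pass to coordinates that follow the particles, a classical device for moving domains \cite{IW}. The dynamics becomes a fixed point equation that combines a singular integral with a small local nonlinearity. After truncation, this equation is stable in weighted $L^4$ spaces.

\smallskip\noindent\textbf{Step 2, Subsections \ref{sec:large} and \ref{sec:lip}.} We compare the suspension with its translates, and find that the mean stress is almost invariant in the directions tangent to $\partial\mO$. That tangential regularity suffices for a Lipschitz bound is known from laminates \cite{CKV,Dong} and vortex patches \cite{Chemin}. The fluctuations are controlled by sensitivity estimates, as in quantitative homogenization \cite{GO,DG22}. Only $O(\Lambda_\eps)$ dyadic scales then have to be estimated in absolute value. Optimality is proved in Subsection \ref{sec:opt}.

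\smallskip\noindent\textbf{Step 3, Subsection \ref{sec:lin} and Section \ref{sec:erg}.} We linearize the dynamics in mean square, and identify the limit of the linearization by the ergodic theorem.

\subsection{The tensors $M(\xi)$ and $S(\xi)$}

For a matrix field $\sigma$, we write $\na G*\sigma$ for the decaying solution of $-\Delta w+\na p=\dv\sigma$, $\dv w=0$. Its gradient is $K*\sigma$, where $K=\na^2G$ in the sense of distributions. We write $Dw=\sym\na w$, and $\sym_0(3)$ for the tracefree symmetric matrices.

Let $v\in C^1(\bar B_1)$ be divergence free and $\psi=\na v$. The \emph{response} to $v$ is the element $w\in\dot H^1_\sigma$ of least norm for which $v+w$ is rigid on $\mB$. It is orthogonal to all fields that are rigid on $\mB$. By Korn's inequality and divergence free extension, $|\int\na w:\na w'|\le C\|\psi\|_{L^2}\|Dw'\|_{L^2(B_1)}$ for all $w'\in\dot H^1_\sigma$. Hence there are bounded linear maps $\sS,\sM,\sV$, with values in $L^2(B_1;\sym_0(3))$, in the skew matrices and in $\R^3$, such that
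\[
w=\na G*\sS\psi,\qquad (v+w)(z)=v(0)+\sV\psi+(\sM\psi)z\quad\text{on }\mB .
\]
We extend them to $C(\bar B_1;\R^{3\times3})$, the first by orthogonal projection in $L^2$ and the others by the Hahn--Banach theorem. The norm of this space is written $\|\psi\|$. For a constant tracefree matrix $A$, set
\[
M(\sR e_3)A=\sR\,\sM[\sR^TA\sR]\,\sR^T,\qquad S(\sR e_3)A=\sR\Big(\int_{B_1}\sS[\sR^TA\sR]\Big)\sR^T .
\]
These are the smooth mobility and stresslet tensors of \cite{GVH}. The map $S(\xi)$ is symmetric and positive definite on $\sym_0(3)$, since $E:S(e_3)E'$ is the scalar product of the responses to $Ez$ and $E'z$.

We also fix a radial $\varphi\in C_c^\infty(B_1)$ with $\int\varphi=1$ and $\int|x|^2\varphi=0$, and set $\varphi_R=R^{-3}\varphi(\cdot/R)$. Then $\varphi_R*a(x)=a(x)$ whenever $a$ is biharmonic in $B_R(x)$. As $G$ is biharmonic away from $0$, the kernel $K_R=K-\varphi_R*K$ is supported in $\bar B_R$.

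\section{Main results}\label{sec:main}

Throughout, $T>0$ is fixed. Constants may depend on $T,g,\mO,\mB$ and on $\Gamma,\gamma,C_0$, but not on $\eps$ or $\delta$.

\subsection{Lipschitz bound and first order expansion}

\begin{theorem}\label{th:lip}
Let $\omega$ satisfy {\rm(A)}, {\rm(B)} or {\rm(C)}. There are $c,C,\eps_0>0$ such that, if $\eps\le\eps_0$ and \eqref{H} holds, then on an event $\mathcal G_\eps$ the dynamics exists on $[0,T]$ and
\[
\sup_{t\le T}\|\na u_N(t)\|_{L^\infty(\R^3)}\le C .
\]
In particular $e^{-Ct}|X_i^0-X_j^0|\le|X_i(t)-X_j(t)|\le e^{Ct}|X_i^0-X_j^0|$. In cases {\rm(A)} and {\rm(C)} there is no exceptional event. In case {\rm(B)}, $\Pb(\mathcal G_\eps)\ge1-e^{-|\log\eps|^2}$.
\end{theorem}

The quantities $\Lambda_\eps$ cannot be reduced.

\begin{proposition}\label{pr:opt}
Suppose $0\in\mO$ and $Du(0)\ne0$. There is a configuration in class {\rm(A)}, and there is a process in class {\rm(B)}, such that $\|\na u_N(0)\|_{L^\infty}\to\infty$ (in probability for {\rm(B)}) whenever $\eps,\delta\to0$ and $\delta^3\Lambda_\eps\to\infty$.
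\end{proposition}

Let $\bar Z_t(x,\zeta)=(\Phi_t(x),\Xi_t(x,\zeta))$ be the flow of $b(x,\xi)=\big(u(x),(M(\xi)\na u(x))\xi\big)$, with $M$ extended smoothly to $\R^3$. Set
\[
\bar Z_i=(\bar X_i,\bar\xi_i)=\bar Z_t(Z_i^0),\qquad s_t(x,\zeta)=S(\Xi_t(x,\zeta))Du(\Phi_t(x)),\qquad s_i=s_t(Z_i^0),
\]
\[
\mU_i=\frac1N\sum_{j\ne i}\na G(\bar X_i-\bar X_j)s_j,\qquad \mE_i=\frac1N\sum_{j\ne i}K(\bar X_i-\bar X_j)s_j .
\]
The first order correction $Z_i^1=(X_i^1,\xi_i^1)$, which does not depend on $\delta$, solves
\begin{equation}\label{Z1i}
\dot Z_i^1=\na b(\bar Z_i)Z_i^1+\big(\mU_i,(M(\bar\xi_i)\mE_i)\bar\xi_i\big),\qquad Z_i^1(0)=0 .
\end{equation}

\begin{theorem}\label{th:exp}
Let $\beta=\min\{1/3,1-3/q\}$. Under the assumptions of Theorem \ref{th:lip}, on $\mathcal G_\eps$ and if $N\ge c_0\eps^{-3}$,
\[
\Big(\frac1N\sum_i\sup_{t\le T}|Z_i-\bar Z_i-\phi Z_i^1|^2\Big)^{1/2}\le C(\phi^{1+\beta}+r),
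\]
where $C$ also depends on $c_0>0$.
\end{theorem}

\subsection{Further results for stationary ergodic initial data}

Let now $\omega$ be stationary and ergodic, with intensity $\lambda>0$ and Palm measure $\Pb^0$. Under $\Pb^0$ the configuration has a point $(0,\zeta_0)$, and we call $\kappa$ the law of $\zeta_0$. Set
\[
f^0=\frac{1_\mO\,dx}{|\mO|}\otimes\kappa,\qquad \widehat\Pb=\frac{1_\mO\,dx}{|\mO|}\otimes\Pb^0,\qquad f(t)=\bar Z_t\#f^0,\qquad \mV[f]=\int_{\Sp}S(\xi)f(t,\cdot,d\xi),
\]
\[
u_1=\na G*(\mV[f]Du),\qquad u_\phi=u+\phi u_1 .
\]
The field $\mV[f]Du$ is Lipschitz in the $C^{1,\alpha}$ domain $\Phi_t(\mO)$ and zero outside. Hence $u_1$ is $C^1$ inside this domain and bounded in $W^{1,\infty}(\R^3)$ uniformly in $t$; see the proof of \cite[Theorem 3.1]{GVH}. The microstructure enters through the local fields
\[
\mL_\ell(t,x,\omega)=\frac1{\lambda|\mO|}\sum_{y_k\ne0}K_\ell\big(\na\Phi_t(x)y_k\big)\,s_t(x,\zeta_k).
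\]

\begin{theorem}\label{th:erg}
As $\ell\to\infty$, $\mL_\ell$ has a limit $\mL$ in $L^2(dt\otimes\widehat\Pb)$. Let $Z^1=(X^1,\xi^1)$ solve
\begin{equation}\label{Z1}
\dot Z^1=\na b(\bar Z_t)Z^1+\Big(u_1(t,\Phi_t),\,M(\Xi_t)\big(\na u_1(t,\Phi_t)+\mL\big)\Xi_t\Big),\qquad Z^1(0)=0,
\end{equation}
where $\bar Z_t=\bar Z_t(x,\zeta_0)$, and let $\mu$ be the law of $((x,\zeta_0),Z^1)$ under $\widehat\Pb$. Then almost surely, as $\eps\to0$,
\[
\mu_N=\frac1N\sum_i\delta_{(Z_i^0,Z_i^1)}\longrightarrow\mu
\]
in the Wasserstein distance $\mathcal W_2$ on $\R^6\times C([0,T];\R^6)$.
\end{theorem}

Two effective models follow. The first retains the microstructure: $f_\phi^*(t)$ is the law of $\bar Z_t+\phi Z^1(t)$ under $\widehat\Pb$. The second retains only the average
\[
B(t,\bar Z_t(x,\zeta))=\E^0[\mL(t,x,\cdot)\mid\zeta_0=\zeta].
\]
Let $f_\phi(t)$ be the image of $f^0$ under the characteristics $(\Phi^\phi_t,\Xi^\phi_t)$ that start from the identity and solve
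\begin{equation}\label{char}
\dot\Phi^\phi=u_\phi(t,\Phi^\phi),\qquad \dot\Xi^\phi=M(\Xi^\phi)\Big(\na u(\Phi^\phi)+\phi(\na u_1+B)(t,\bar Z_t)\Big)\Xi^\phi .
\end{equation}
This needs no regularity of $B$. If $B$ has a representative in $L^\infty_{t,x}W^{1,\infty}_\xi$, one may replace $\bar Z_t$ by $(\Phi^\phi,\Xi^\phi)$ in \eqref{char}. Then $f_\phi$ is the solution of the corrected Doi equation of \cite{GVH},
\begin{equation}\label{doi}
\partial_tf_\phi+u_\phi\cdot\na_xf_\phi+\dv_\xi\big(M(\na u_\phi+\phi B)\xi f_\phi\big)=0,\qquad f_\phi(0)=f^0 .
\end{equation}
For $p>5$, let $\|\cdot\|_*$ be the dual norm of $\mathcal X=\{\vartheta\in W^{1,p}(\R^3\times\Sp):\na_\xi\vartheta\in W^{1,p}\}$. This is the norm used in \cite{GVH}.

\begin{corollary}\label{cor}
Let $\omega$ be stationary ergodic and satisfy {\rm(A)}, {\rm(B)} or {\rm(C)}, and assume \eqref{H}. Almost surely, for small $\eps$ and on $\mathcal G_\eps$,
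\begin{align}
\sup_{t\le T}\mathcal W_2(f_N(t),f^*_\phi(t))&\le C\big(\phi^{1+\beta}+r+\mathcal W_2(\mu_N,\mu)\big),\label{cor1}\\
\sup_{t\le T}\|f_N(t)-f_\phi(t)\|_*&\le C\big(\|f_N(0)-f^0\|_*+N^{-1/3}\big)+\phi\,o(1).\label{cor2}
\end{align}
Here $C$ also depends on $\lambda$ and $p$, the term $o(1)$ tends to zero as $(\eps,\phi)\to(0,0)$, and either definition of $f_\phi$ may be used.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item In case (A), estimate \eqref{cor2} gives the conclusion of \cite[Theorem 2.6]{GVH} with $\phi(\log N)^2\to0$ replaced by $\phi\log N\le c$, and without the mixing assumption. In case (B), the Borel--Cantelli lemma shows that $\mathcal G_\eps$ eventually holds along $\eps=1/n$. In case (C) one may let $N\to\infty$ first. At fixed $\delta$, the upper limit of \eqref{cor1} is then $O(\phi^{1+\beta})$, and
\[
\lim_{\delta\to0}\limsup_{\eps\to0}\,\phi^{-1}\sup_{t\le T}\|f_N(t)-f_\phi(t)\|_*=0 .
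\]
\item Under the mixing assumption of \cite{GVH}, dominated convergence shows that $B$ is the integral of $K$ against the centered two-point correlation, as in \cite[Lemma 2.5]{GVH}. The kernel must be read there as a distribution. On $\sym_0(3)$ one has $K=\mathrm{p.v.}\,K-\frac15\delta_0$, while $K_\ell$ has total integral zero. If a principal value is used, the Lorentz term $\frac15\mV[f]Du$ therefore has to be added.
\item We do not prove the expansion at fixed volume fraction for random data. Proposition \ref{pr:opt} shows that the Lipschitz bound fails beyond our thresholds, but it does not disprove the expansion. That question remains open.
\end{enumerate}
\end{remark}

\section{Proof of the Lipschitz bound and of the expansion}

The field $u_N-u$ depends only on the values of $u$ near the particles, and we will see that these stay within distance $1$ of $\bigcup_{t\le T}\Phi_t(\mO)$. Cutting $u$ off far from this set, we may assume that it is divergence free with compact support. Set
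\[
\bar F=\na\Phi_t,\quad L=e^{T\|\na u\|_\infty},\quad \rho=\frac1{16L},\quad J=\varphi_{\rho\eps},\quad Q_i=B_{\eps/2}(X_i^0).
\]
The map $\Phi_t$ is $L$-bi-Lipschitz and volume preserving, $\bar F$ is Lipschitz in $(t,y)$, and the balls $Q_i$ are disjoint. A small parameter $\eta$ will be fixed in Subsection \ref{sec:lip}. Until then the constants do not depend on $\eta$, and we assume $\delta^3\le\eta^2$.

\subsection{A local form of the interaction}\label{sec:local}

Given $\psi_i\in C(\bar B_1;\R^{3\times3})$, define
\[
\sigma_i(X_i+r\sR_iz)=\sR_i\,\sS\psi_i(z)\,\sR_i^T,\qquad w_i=\na G*\sigma_i,\qquad \Theta=J*\sum_i\sigma_i,\qquad W=\na G*\Theta,
\]
and let $P\in L^2$ be the pressure of $W$. Define also
\[
\sQ\psi(z)=r^3\!\int_{B_1}\!(J*J*K)(r(z-z'))\sS\psi(z')\,dz',\qquad \sV'\psi=\sV\psi-r^2\!\int_{B_1}\!(J*J*\na G)(-rz)\sS\psi(z)\,dz .
\]
These operators satisfy $\|\sQ\|\le C\delta^3$ and $\|\sV'\|\le C$.

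\begin{lemma}\label{lem:local}
Suppose $|X_i-X_j|\ge4\rho\eps$ for $i\neq j$. The linear system
\begin{equation}\label{psi}
(I+\sQ)\psi_i=\sR_i^T(\na u+J*\na W)(X_i+r\sR_i\,\cdot)\,\sR_i
\end{equation}
has a unique solution. For this solution, $u_N=u+\sum_iw_i$, and \eqref{dyn} reads
\begin{equation}\label{dyn2}
\dot X_i=(u+J*W)(X_i)+r\sR_i\sV'\psi_i,\qquad \dot\sR_i=\sR_i\sM\psi_i .
\end{equation}
\end{lemma}

\begin{proof}
Let $v_i=u+\sum_{j\ne i}w_j$. For $j\ne i$, $w_j$ is biharmonic in $B_{2\rho\eps}(x)$ whenever $x\in \bar B_r(X_i)$. Hence
\[
v_i=u+J*W-J*J*w_i\quad\text{in }\bar B_r(X_i).
\]
By the rotation covariance of $J$ and $G$, \eqref{psi} therefore says that $\psi_i=\sR_i^T\na v_i(X_i+r\sR_i\,\cdot)\sR_i$, that is, $w_i$ is the response of $\mB_i$ to $v_i$. In that case $u+\sum w_i$ is rigid on all particles and $\sum w_i$ is orthogonal to all such fields. So $u+\sum w_i=u_N$, and \eqref{dyn2} follows from the definition of $\sV$ and $\sM$.

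The Calder\'on--Zygmund estimate in $L^2$ gives
\begin{equation}\label{L2}
\|\na W\|_{L^2}^2\le C\delta^6\eps^3\sum_i\|\psi_i\|^2,\qquad \eps^3\sum_i\sup_{B_r(X_i)}|J*\na W|^2\le C\|\na W\|^2_{L^2}.
\end{equation}
Thus \eqref{psi} is solved by a Neumann series when $\delta$ is small.
\end{proof}

In particular the dynamics is locally well posed while the particles are separated, and $\|\na W\|_{L^2}\le C\delta^3$.

\begin{lemma}\label{lem:int}
If the particles lie in a fixed bounded set, $|X_i-X_j|\ge4\rho\eps$ for $i\ne j$, and $\|\psi_i\|\le C$, then $|\Theta|+|W|\le C\delta^3$. Moreover, for $\rho\eps\le R\le1$,
\[
|(\na W,P)(x)|\le C\delta^3\log(2+R/\eps)+C\fint_{B_R(x)}|(\na W,P)| .
\]
\end{lemma}

\begin{proof}
The first claim follows from $\|\sigma_i\|_{L^1}\le Cr^3$. For the second, write
\[
\na W=\varphi_R*\na W+(J*K_R)*\sum_i\sigma_i,\qquad |J*K_R(x)|\le C(\eps+|x|)^{-3}1_{|x|\le2R},
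\]
and sum over the particles. The pressure is treated in the same way, as its kernel is harmonic away from $0$.
\end{proof}

\subsection{The truncated system}\label{sec:trunc}

Fix $\chi\in C_c^\infty$ equal to $1$ within distance $1$ of $\mO$. Let $\BB$ be a ball containing the unit neighborhoods of the supports of $u$ and $\chi$. We will follow the particles with the map $Y$ that solves $\partial_tY=u(Y)+\chi W(Y)$, and take as unknown
\begin{equation}\label{trueU}
U=(H,\Pi,V)=\big(\na(W\circ Y),\,P\circ Y,\,W\circ Y\big).
\end{equation}
We first define the resulting equations for an \emph{arbitrary} field $U=(H,\Pi,V)$ on $[0,T]\times\BB$ with $|U|\le\eta$. For each $y$, solve
\begin{equation}\label{YF}
\partial_tY=u(Y)+\chi V,\qquad \partial_tF=\na u(Y)F+\chi H+V\otimes\na\chi,\qquad Y(0)=y,\quad F(0)=I .
\end{equation}
For a matrix field $A$ and $y\in Q_i$, put $A_i^\flat(y)=\int_0^1A(X_i^0+s(y-X_i^0))(y-X_i^0)\,ds$. Particle $i$ is described by $X_i$, $\sR_i$ and an offset $d_i\in\R^3$ with $d_i(0)=0$. With
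\[
j_i(z,y)=J\big(\eps d_i+r\sR_iz-F_i^\flat(y)\big)1_{Q_i}(y),\qquad \langle a\rangle_i(z)=\int j_i(z,y)\,a(y)\det F(y)\,dy,
\]
its equations are
\begin{equation}\label{part}
\begin{aligned}
(I+\sQ)\psi_i&=\sR_i^T\big(\na u(X_i+r\sR_i\,\cdot)+\langle HF^{-1}\rangle_i\big)\sR_i,\\
\dot\sR_i&=\sR_i\sM\psi_i,\\
\dot X_i&=u(X_i)+\langle V\rangle_i(0)+r\sR_i\sV'\psi_i,\\
\eps\dot d_i&=u(X_i)-u(X_i-\eps d_i)+\langle H_i^\flat\rangle_i(0)+r\sR_i\sV'\psi_i .
\end{aligned}
\end{equation}
These are Lipschitz ODEs. Since $|j_i|\le C\eps^{-3}1_{Q_i}$, Gronwall's lemma gives, for small $\eta$,
\begin{equation}\label{apriori}
|Y-\Phi|+|F-\bar F|\le C\eta,\qquad \|\psi_i\|\le C,\qquad |d_i|+|X_i-\bar X_i|\le C(\eta+\delta).
\end{equation}
Finally set
\begin{gather*}
\tilde\Theta(y)=r^3\sum_i\int_{B_1}j_i(z,y)\,\sR_i\sS\psi_i(z)\sR_i^T\,dz,\\
\mA(F)(H,\Pi)=\big((HF^{-1}-\Pi I)\cof F,\ \tr(HF^{-1})\big),\\
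\mN[U]=(\tilde\Theta\cof F,0)+\big(\mA(F)-\mA(\bar F)\big)(H,\Pi).
\end{gather*}
Then $\mN[U]$ is supported in the support of $\chi$, and $|\mN[U]|\le C(\delta^3+\eta^2)\le C\eta^2$.

For a pair $\Sigma=(\Sigma_1,\Sigma_2)$ supported in $\BB$, let $\mT_t\Sigma=(\na V,\Pi,V)$, where $(V,\Pi)\in\dot H^1\times L^2$ is such that the first component of $\mA(\bar F)(\na V,\Pi)+\Sigma$ is divergence free and the second vanishes. In the variable $x=\Phi_t(y)$, this is the Stokes system with sources
\[
\dv\big((\Sigma_1\bar F^T)\circ\Phi_t^{-1}\big)\qquad\text{and}\qquad -\Sigma_2\circ\Phi_t^{-1}
\]
in the momentum and in the divergence equation. The velocity gradient and the pressure are then given by smooth even Fourier multipliers of degree zero, and the velocity by kernels of degree $-2$.

\begin{lemma}\label{lem:cons}
Suppose the dynamics exists on $[0,t_1]$. Let $\partial_tY=u(Y)+\chi W(Y)$ with $Y(0,y)=y$, let $U$ be given by \eqref{trueU}, and let $d_i=(X_i-Y(X_i^0))/\eps$. If $|U|\le\eta$ on $[0,t_1]\times\BB$ and $|d_i|\le\rho$, then $Y$ is $2L$-bi-Lipschitz and $|X_i-X_j|\ge6\rho\eps$ for $i\ne j$. Moreover, \eqref{YF}--\eqref{part} hold with $F=\na Y$, and $U=\mT_t\mN[U]$.
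\end{lemma}

\begin{proof}
Equations \eqref{YF} hold by construction, so that $|\na(Y\circ\Phi_t^{-1})-I|\le C\eta\le\frac12$. This gives the first two claims. It also shows that $J(X_i+r\sR_iz-Y(y))=0$ for $y\notin Q_i$. On $Q_i$ we have $F_i^\flat=Y-Y(X_i^0)$ and $H_i^\flat=V-V(X_i^0)$. Therefore
\[
\langle a\circ Y\rangle_i(z)=J*a(X_i+r\sR_iz),\qquad \tilde\Theta=\Theta\circ Y,
\]
and \eqref{part} follows from Lemma \ref{lem:local}. Changing variables by $Y$ in the weak form of the Stokes equations for $(W,P)$ gives $U=\mT_t\mN[U]$.
\end{proof}

We call $\varpi$ \emph{admissible} if $\varpi=\varpi_1\varpi_2^{-3}$, where each $\varpi_k$ is either $1$ or of the form $(1+|y-a|/R)^{-8/3}$ with $a\in\R^3$, $R\ge\eps$. Write $\|a\|_\varpi^4=\int_\BB|a|^4\varpi$. The $\varpi_k$ are $A_1$ weights, uniformly in $a$ and $R$. Hence $\varpi$ and $\varpi\circ\Phi_t^{-1}$ are $A_4$ weights with bounded constants. For such weights, the maximal operator and smooth multipliers of degree zero are bounded on $L^4(\varpi)$ \cite[Chapter V]{Stein}. As kernels of degree $-2$ are dominated on $\BB$ by the maximal operator, we get
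\begin{equation}\label{CZ}
\|\mT_t\Sigma\|_\varpi\le C\|\Sigma\|_\varpi .
\end{equation}
For the components $(H,\Pi)$ the left side may be taken over $\R^3$. If $\mT'$ is the operator for another time or for a translate of $u$, with matrix $\bar F'$, then
\begin{equation}\label{res}
(\mT'-\mT)\Sigma=\mT'\big[(\mA(\bar F')-\mA(\bar F))(H,\Pi)\big],\qquad (H,\Pi,V)=\mT\Sigma .
\end{equation}

Let $U^\eta$ be the pointwise projection of $U$ onto the ball of radius $\eta$. The \emph{truncated system} is
\begin{equation}\label{trunc}
U=\mT_t\Sigma,\qquad \Sigma=\mN[U^\eta].
\end{equation}

\begin{lemma}\label{lem:stab}
Let $\eta$ be small. For each $t_1\le T$, \eqref{trunc} has a unique solution in $C([0,t_1];L^4(\BB))$. It satisfies $|\Sigma|\le C\eta^2$ and
\begin{equation}\label{time}
\|(H,\Pi)(t)-(H,\Pi)(s)\|_{L^4(\R^3)}\le C|t-s| .
\end{equation}
Let $\Sigma'$ be the solution for $u(\cdot+h)$ and $\chi(\cdot+h)$, $|h|\le1$, and for a second initial configuration, contained in $\mO-h$. Let $\mD$ be the union of the balls $Q_i$ over the particles $(X_i^0,\xi_i^0)$ that belong to only one of the two configurations. Then, for every admissible $\varpi$,
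\begin{equation}\label{stab}
\sup_{t\le T}\|\Sigma-\Sigma'\|_\varpi\le C\eta\big(|h|\,\|1\|_\varpi+\|1_\mD\|_\varpi\big).
\end{equation}
\end{lemma}

\begin{proof}
Take two inputs $U,U'$ bounded by $\eta$, one for each set of data. By \eqref{YF}, pointwise,
\[
|Y-Y'|+|F-F'|\le C|h|+C\int_0^t|U-U'|,\qquad |\bar F-\bar F'|\le C|h| .
\]
Minkowski's inequality gives
\begin{equation}\label{flat}
\|A_i^\flat\|_{L^4(Q_i)}\le\eps\Big(\int_0^1s^{-3/4}ds\Big)\|A\|_{L^4(Q_i)} .
\end{equation}
For a particle common to both configurations, set
\[
m_i=|X_i-X_i'|+|d_i-d_i'|+|\sR_i-\sR_i'|,\qquad n_i=|h|+\Big(\fint_{Q_i}|U-U'|^4+|F-F'|^4\Big)^{1/4}.
\]
From $|\na J|\le C\eps^{-4}$ and \eqref{flat},
\[
\eps^3\Big(\fint_{Q_i}\sup_z|j_i-j_i'|^4\Big)^{1/4}\le C(m_i+n_i).
\]
Write $u(X_i)-u(X_i-\eps d_i)=\eps\int_0^1\na u(X_i-s\eps d_i)d_i\,ds$. Then \eqref{part} and $u\in W^{2,\infty}$ yield $\|\psi_i-\psi_i'\|+\dot m_i\le C(m_i+n_i)$, so that $m_i\le C\int_0^tn_i$. The contributions of this particle to $\tilde\Theta$ and $\tilde\Theta'$ thus differ by at most $C\delta^3(n_i+\int_0^tn_i)$ in $L^4$ mean over $Q_i$. The other particles contribute at most $C\delta^31_\mD$.

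The second term of $\mN$ changes by at most $C\eta(|U-U'|+|F-F'|+|h|)$. Since $\varpi$ is constant on each $Q_i$ up to a bounded factor, summation gives
\begin{equation}\label{Nlip}
\|\mN[U](t)-\mN'[U'](t)\|_\varpi\le C\eta\Big(\sup_{s\le t}\|U-U'\|_\varpi+|h|\,\|1\|_\varpi+\|1_\mD\|_\varpi\Big).
\end{equation}
The map $U\mapsto U^\eta$ is $1$-Lipschitz. By \eqref{CZ} and \eqref{Nlip}, the map $U\mapsto\mT\mN[U^\eta]$ is therefore a contraction for small $\eta$. For the two fixed points, \eqref{CZ} and \eqref{res} give
\[
\|U-U'\|_\varpi\le C\|\Sigma-\Sigma'\|_\varpi+C|h|\,\|1\|_\varpi .
\]
Inserting this in \eqref{Nlip} and absorbing proves \eqref{stab}.

Finally, $Y,F,X_i,d_i,\sR_i$ are uniformly Lipschitz in time. The same estimates then give
\[
\|\Sigma(t)-\Sigma(s)\|_{L^4}\le C|t-s|+C\eta\|U(t)-U(s)\|_{L^4(\BB)} .
\]
Together with \eqref{CZ} and \eqref{res}, this proves \eqref{time}.
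\end{proof}

\subsection{The large scales}\label{sec:large}

Let $R_*=1$ in case (A), $R_*=\eps|\log\eps|^{2+9/\gamma}$ in case (B), and $R_*=\eps$ in case (C). In each case $\log(2+R_*/\eps)\le C\Lambda_\eps$.

\begin{proposition}\label{pr:large}
Let $\eps$ be small, depending on $\eta$. On an event $\mathcal G_\eps$ as in Theorem \ref{th:lip}, the solution of \eqref{trunc} satisfies
\[
\fint_{B_{R_*}(y_0)}|(H,\Pi)(t)|\le C(\eta^{3/2}+\eps^{1/4})\qquad\text{for all }t\le T,\ y_0\in\BB .
\]
\end{proposition}

\begin{proof}
Case (A) follows from \eqref{CZ}. In the other cases, by \eqref{time} and a covering argument, it suffices to obtain the bound $C\eta^{3/2}$ for $t\in\eps\mathbb N$ and $y_0\in\eps\Z^3$ near $\BB$. We fix such a pair and omit $t$. We condition on the random translation, if there is one, and assume without loss that $\alpha\le1/2$.

In case (B), let $\ell=|\log\eps|^{3/\gamma}$, and delete the points of each cell for which the corresponding translate of the event in (B) fails. The new configuration is $\Gamma$-stationary, and the content of a cell depends only on the variables within distance $\ell$. It agrees with $\omega$ in $\mO/\eps$, except with probability $C\eps^{-3}e^{-|\log\eps|^3}$. We work with it from now on. In case (C) there is no randomness and $\E$ is the identity.

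\step{Step 1: Freezing the kernel.}
By \eqref{CZ}, the part of $\Sigma$ in $B_{2R_*}(y_0)$ contributes at most $C\eta^2$ to the average. Away from the diagonal, the kernel of $\Sigma\mapsto(H,\Pi)$ has the form
\[
A_1(y)\,\mathbf K(\Phi(y)-\Phi(y'))\,A_2(y').
\]
Here $A_1,A_2$ are bounded and Lipschitz, and $\mathbf K$ is smooth, even, homogeneous of degree $-3$ and of mean zero on $\Sp$. Put $k(z)=A_1(y_0)\mathbf K(\bar F(y_0)z)A_2(y_0)$. For $y\in B_{R_*}(y_0)$ and $y'=y_0+z$ with $|z|\ge2R_*$, the kernel equals $k(z)+O(R_*|z|^{-4}+|z|^{-2})$. The error has bounded integral over $y'\in\BB$. It remains to prove
\begin{equation}\label{goal}
\Big|\int_{|z|\ge2R_*}k(z)\Sigma(y_0+z)\,dz\Big|\le C\eta^{3/2}.
\end{equation}

\step{Step 2: A dyadic decomposition adapted to the boundary.}
The integral of $\mathbf K$ over a plane at distance $s>0$ from $0$ is $s^{-1}$ times its integral over a hemisphere, which vanishes since $\mathbf K$ is even with mean zero. By a linear change of variables, $k$ also has zero integral over every plane that avoids $0$.

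Let $\hat y$ be a point of $\partial\mO$ closest to $y_0$, and let $\nu$ be the normal at $\hat y$. Write $z=z'+s\nu$ with $z'\in\nu^\perp$. Take a smooth $\theta$ equal to $0$ on $B_1$ and to $1$ outside $B_2$, and a smooth $\iota$ on $\nu^\perp$, supported in the unit disc, with integral $1$. The function $\mathfrak b(s)=\int_{\nu^\perp}(\theta k)(z'+s\nu)\,dz'$ is smooth and vanishes for $|s|\ge2$. Set
\[
k^1(z)=(\theta k)(z)-\mathfrak b(s)\iota(z'),\qquad k^R=R^{-3}k^1(\cdot/R),\qquad k_R=k^R-k^{2R}.
\]
Then $k^R=k$ outside $B_{3R}$ and $\|k^R-k1_{|z|\ge2R}\|_{L^1}\le C$. The kernel $k_R$ is supported in $B_{6R}$ and satisfies $|k_R|+R|\na k_R|\le CR^{-3}$. It has zero integral over \emph{every} plane parallel to $\nu^\perp$. Up to an error $C\eta^2$, the integral in \eqref{goal} equals
\[
\sum_R I_R,\qquad I_R=\int k_R(z)\Sigma(y_0+z)\,dz,
\]
where $R$ runs over the numbers $2^jR_*$, $j\ge0$, that are below a small fixed constant.

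\step{Step 3: Proof that}
\begin{equation}\label{mean}
|\E I_R|\le C\eta^{3/2}\big((\eps/R)^{1/8}+R^{\alpha/8}\big).
\end{equation}
Let $m(z)=\E\Sigma(y_0+z)$ and $\iota_R=R^{-2}\iota(\cdot/R)$. The integral $\int_{\nu^\perp}\iota_R(z'+h)m(z+h)\,dh$ depends only on $s$, so it is annihilated by $k_R$. Hence
\[
\E I_R=\int_{\nu^\perp\cap B_{7R}}\int k_R(z)\,\iota_R(z'+h)\,\big(m(z)-m(z+h)\big)\,dz\,dh .
\]
In $m(z+h)$, replace $h$ by a nearest point of $\eps\Gamma$. Moving the difference of the two translations onto the smooth factor shows that this costs at most $C\eta^2\eps/R$. Thus
\begin{equation}\label{mean2}
|\E I_R|\le C\eta^2\frac\eps R+C\sup_h\fint_{B_{6R}}|m(\cdot+h)-m|,
\end{equation}
where the supremum is over $h\in\eps\Gamma$ with $|h|\le CR$ and $|h\cdot\nu|\le C\eps$.

For such $h$, let $\Sigma'(y)=\Sigma[\omega+h/\eps](y+h)$. This is the solution for $u(\cdot+h)$, $\chi(\cdot+h)$ and the points of $\eps\omega$ in $\mO-h$. By stationarity, $\E\Sigma'(y_0+\cdot)=m(\cdot+h)$. Lemma \ref{lem:stab} applies with a set $\mD$ contained in the $\eps$-neighborhood of $\mO\triangle(\mO-h)$. We claim that
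\begin{equation}\label{vol}
|\mD\cap B_d(y_0)|\le Cd^2(\eps+Rd^\alpha)\qquad\text{for }d\ge R .
\end{equation}
Indeed, $\mD$ lies within distance $CR$ of $\partial\mO$. This settles the case of $d$ bounded below, and shows that $|\hat y-y_0|\le Cd$ if the intersection is not empty. For small $d$, the boundary in $B_{Cd}(\hat y)$ is a graph over $\nu^\perp$ with slope at most $Cd^\alpha$. Translation by $h$ changes its height by at most $C(\eps+Rd^\alpha)$, and \eqref{vol} follows.

Take $\varpi=(1+|y-y_0|/R)^{-8/3}$. Summing \eqref{vol} over dyadic $d\ge R$ gives
\[
R^{-3}\|1_\mD\|_\varpi^4\le C\sum_d\Big(\frac Rd\Big)^{2/3}\Big(\frac\eps R+d^\alpha\Big)\le C\Big(\frac\eps R+R^\alpha\Big),\qquad R^{-3}|h|^4\|1\|_\varpi^4\le CR^{11/3}.
\]
By H\"older's inequality and \eqref{stab}, the right side of \eqref{mean2} is at most $C\eta((\eps/R)^{1/4}+R^{\alpha/4})$. We also have $|\E I_R|\le C\eta^2$. The geometric mean of the two bounds is \eqref{mean}. Summing over $R$ proves \eqref{goal} in case (C).

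\step{Step 4: The fluctuations in case {\rm(B)}.}
Change a single variable $a_n$, and let $d=|\eps n-y_0|$. Lemma \ref{lem:stab} applies with $h=0$ and $\mD\subset B_{C\ell\eps}(\eps n)$. We use the admissible weight
\[
\varpi(y)=\Big(1+\frac{|y-\eps n|}{\ell\eps}\Big)^{8}\Big(1+\frac{|y-y_0|}R\Big)^{-8/3}.
\]
Since $R\ge\ell\eps$,
\[
\|1_\mD\|_\varpi^4\le C(\ell\eps)^3\Big(1+\frac dR\Big)^{-8/3},\qquad \int_{B_{6R}(y_0)}\varpi^{-1/3}\le CR^3\Big(\frac{\ell\eps}{R+d}\Big)^{8/3}.
\]
By H\"older's inequality and \eqref{stab}, $I_R$ changes by at most
\[
c_n=C\eta\Big(\frac{\ell\eps}R\Big)^{11/4}\Big(1+\frac dR\Big)^{-8/3},\qquad\text{and}\qquad \sum_nc_n^2\le C\eta^2\ell^{11/2}\Big(\frac\eps R\Big)^{5/2}.
\]
McDiarmid's inequality \cite{McD} states that a function of independent variables with such bounded differences deviates from its mean by more than $s$ with probability at most $2\exp(-2s^2/\sum c_n^2)$. We apply it to each component of $I_R$. As $R\ge R_*=\eps\ell^3|\log\eps|^2$,
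\[
\Pb\big(|I_R-\E I_R|>\eta^{3/2}(\eps/R)^{1/4}\big)\le C\exp\big(-\eta|\log\eps|^4/C\big).
\]
There are at most $C\eps^{-5}$ triples $(t,y_0,R)$. A union bound defines $\mathcal G_\eps$. On this event, summing over $R$ and using \eqref{mean} gives \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{th:lip}}\label{sec:lip}

We work on $\mathcal G_\eps$. Suppose that the assumptions of Lemma \ref{lem:cons} hold on $[0,t_1]$. By uniqueness, the field \eqref{trueU} is then the solution of \eqref{trunc} on this interval. Lemma \ref{lem:int} with $R=R_*/(2L)$ and Proposition \ref{pr:large} give
\begin{equation}\label{close}
|U|\le C\big(\delta^3\Lambda_\eps+\eta^{3/2}+\eps^{1/4}\big)\quad\text{on }[0,t_1]\times\BB .
\end{equation}
We fix $\eta$ small, and then $c$ and $\eps_0$, so that $\delta^3\le\eta^2$, the right side of \eqref{close} is at most $\eta/2$, and \eqref{apriori} gives $|d_i|\le\rho/2$. Both assumptions of Lemma \ref{lem:cons} are thus improved. The field \eqref{trueU} is continuous in $(t,y)$ while the particles are separated. So the dynamics exists and satisfies these bounds on $[0,T]$, provided $|U(0)|\le\eta/2$.

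To check the last condition, consider the solution of \eqref{trunc} at $t=0$. There $F=\bar F=I$, so $\Sigma=(\Theta,0)$ and $U=(\na W,P,W)$, where $\Theta,W,P$ are built from the bounded $\psi_i$ of \eqref{part}. Lemma \ref{lem:int} and Proposition \ref{pr:large} again give \eqref{close}. Hence the truncation is inactive, and the $\psi_i$ solve \eqref{psi}. By Lemma \ref{lem:local}, this $U(0)$ is the true one.

Finally,
\[
u_N=u+W+\sum_i(w_i-J*w_i),
\]
and the terms of the sum are supported in the disjoint balls $B_{2\rho\eps}(X_i)$. We have $|\na W|\le C$ by Lemma \ref{lem:int} and \eqref{close}, and $|\na J*w_i|\le C\delta^3$. By \eqref{psi}, the $\psi_i$ are bounded in $C^1(\bar B_1)$. Schauder estimates for the Stokes flow outside $\mB$ therefore give $|\na w_i|\le C$. This proves the theorem. \qed

\subsection{Proof of Proposition \ref{pr:opt}}\label{sec:opt}

Here $t=0$ and all orientations equal $e_3$. Let $S=S(e_3)$ and $E=Du(0)$. The function $z\mapsto SE:K(z)SE$ has mean zero on spheres. It does not vanish identically, since its Fourier symbol is zero at the eigenvectors of $SE$ and has mean $-|SE|^2/5$. So the set $\mathcal C$ where it is positive is a non-empty open cone, and $\partial\mathcal C$ is negligible. Define the symmetric operator
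\[
\mathcal M=\log2\int_{\mathcal C\cap\Sp}\sym K\qquad\text{on }\sym_0(3).
\]
Then $\mathcal MS$ is self-adjoint for the scalar product defined by $S$, and $SE:\mathcal MSE>0$. Hence $|e^{s\mathcal MS}E|\to\infty$ as $s\to\infty$.

\step{Step 1: Amplification by a conical pattern.}
Fix $s>0$, and let $n=\lfloor s\delta^{-3}\rfloor$ and $\varrho_k=2^{-k}\varrho_0$. Suppose that $\varrho_0\to0$, $\varrho_n/\eps\to\infty$ and $x_0\to0$. Suppose also that the particles in $B_{2\varrho_0}(x_0)$ are those of $x_0+\eps(\Z^3\cap\mathcal C)$, and that
\begin{equation}\label{outer}
\fint_{B_{\varrho_0}(x_0)}|\na W|\to0 .
\end{equation}
Assume that $\|\na u_N\|_\infty\le A$ for a fixed $A$. Then $\na W=J*\na(u_N-u)$ and the $\psi_i$ are bounded. So $|\Theta|\le C_A\delta^3$ and $\|\na W\|_{BMO}\le C_A\delta^3$.

Let $E_k=E+\varphi_{\varrho_k}*DW(x_0)$. By \eqref{psi} and the $BMO$ bound, $\int\sigma_i=r^3(SE_k+o(1))$ in mean over the particles in $B_{2\varrho_k}(x_0)$, uniformly in $k\le n$. The kernel $(\varphi_{1/2}-\varphi)*K$ is smooth, even and supported in $\bar B_1$. By homogeneity, its integral over $\mathcal C$ is $\log2\int_{\mathcal C\cap\Sp}K$. A Riemann sum approximation gives, uniformly in $k<n$,
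\[
E_{k+1}-E_k=\sym\big((\varphi_{\varrho_{k+1}}-\varphi_{\varrho_k})*K*\Theta\big)(x_0)=\delta^3\big(\mathcal MSE_k+o(1)\big).
\]
By \eqref{outer}, $E_0\to E$, and so $E_n\to e^{s\mathcal MS}E$. This contradicts $|E_n|\le C(1+A)$ if $s$ was chosen large in terms of $A$.

\step{Step 2: Class {\rm(A)}.}
Take the points of $\Z^3\cap\mathcal C$, with $x_0=0$ and $\varrho_0=\delta$. Then $\varrho_n/\eps\to\infty$ because $\delta^3|\log\eps|\to\infty$, and \eqref{outer} follows from $\|\na W\|_{L^2}\le C\delta^3$.

\step{Step 3: Class {\rm(B)}.}
Keep each point of $\Z^3$ independently with probability $1/2$, and take $\varrho_0=4^n\eps$. Since $n=o(\log|\log\eps|)$, a ball of radius $2\varrho_0$ centered on $\eps\Z^3$ shows the conical pattern with probability $\eps^{o(1)}$. Fill a fixed fraction of $B_\delta(0)$ with disjoint such balls. There are $\eps^{-3+o(1)}$ of them.

Choose one of these balls uniformly, call its center $x_0$, and overwrite its content with the pattern. The density of the new law with respect to the old one is the number of balls showing the pattern, divided by its mean. This tends to $1$ in $L^1$, so it suffices to treat the new law.

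Let $W$ and $W'$ be the fields before and after the change. Since $\|\na W\|_{L^2}\le C\delta^3$, the mean of $|\na W|^2$ over $B_{3\varrho_0}(x_0)$ has expectation at most $C\delta^3$. Subtracting the two systems \eqref{psi} and using \eqref{L2} gives
\[
\|\na(W'-W)\|_{L^2}\le C\delta^3\big\|1+|\na W|\big\|_{L^2(B_{3\varrho_0}(x_0))}.
\]
So \eqref{outer} holds in probability for $W'$, and Step 1 concludes the proof. \qed

\subsection{Proof of Theorem \ref{th:exp}}\label{sec:lin}

Write $[a]_p=(\eps^3\sum_i|a_i|^p)^{1/p}$, and recall that $\phi\simeq\delta^3$ and $r\le\delta$. We use \eqref{YF}--\eqref{part} for the true solution.

\step{Step 1: Zero order estimates.}
Since $|\Theta|\le C\delta^3$, the Calder\'on--Zygmund theorem gives $\|U(t)\|_{L^8(\BB)}\le C\delta^3$. By \eqref{YF}, $\|F-\bar F\|_{L^8}\le C\delta^3$. Let $\dot{\bar\sR}_i=\bar\sR_i\sM\bar\psi_i$, with $\bar\psi_i=\bar\sR_i^T\na u(\bar X_i)\bar\sR_i$ and $\bar\sR_i(0)=\sR_i(0)$. Then $\bar\xi_i=\bar\sR_ie_3$. Inequality \eqref{flat} also holds in $L^8$, and Gronwall's lemma in \eqref{part} gives, for every $t$,
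\begin{equation}\label{zero}
\Big[\sup_t|X-\bar X|+\sup_t|\sR-\bar\sR|\Big]_8+\big[\|\psi-\bar\psi\|\big]_8\le C(\delta^3+r),\qquad [d]_8\le C\delta .
\end{equation}
As $\Phi_t-\bar X_i=\bar F_i^\flat$ on $Q_i$, it follows that
\begin{equation}\label{jj}
\Big\|\eps^3\sum_i\sup_z\big|j_i(z,\cdot)-J(\bar X_i-\Phi_t)\big|\Big\|_{L^8}\le C\delta .
\end{equation}

\step{Step 2: First order expansion of the velocities.}
Let $\bar\Theta=r^3\sum_iJ(\cdot-\bar X_i)s_i$, and let $\bar W=\na G*\bar\Theta$, with pressure $\bar P$. Set $\bar\Sigma=((\bar\Theta\circ\Phi_t)\cof\bar F,0)$, so that
\[
\mT_t\bar\Sigma=\big(\na(\bar W\circ\Phi_t),\,\bar P\circ\Phi_t,\,\bar W\circ\Phi_t\big).
\]
By Step 1 and H\"older's inequality, $\|\Sigma-\bar\Sigma\|_{L^4}\le C\delta^4$. Hence $\|U-\mT_t\bar\Sigma\|_{L^4(\BB)}\le C\delta^4$.

In the rest of this step, errors are measured in $[\cdot]_4$ after taking the supremum over $z$. Using \eqref{jj} once more, and the mean value property of $J$, we find
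\begin{align*}
\langle V\rangle_i(0)&=J*\bar W(\bar X_i)+O(\delta^4)=\phi\,\mU_i+O(\delta^4),\\
\langle HF^{-1}\rangle_i&=J*\na\bar W(\bar X_i)+O(\delta^4)=\phi\,\mE_i+r^3(J*J*K)(0)s_i+O(\delta^4).
\end{align*}
There is no self-interaction in the first line because $J*J*\na G$ is odd. The exact identity in the second line and the Calder\'on--Zygmund theorem also give $[\mE]_4\le C$, for any configuration with $N\ge c_0\eps^{-3}$.

By \eqref{zero}, $\sR_i(\sQ\psi_i)\sR_i^T=r^3(J*J*K)(0)s_i+O(\delta^4)$. The self-interaction therefore cancels in \eqref{part}, and
\[
\sR_i\psi_i\sR_i^T=\na u(X_i)+\phi\,\mE_i+O(\delta^4+r).
\]
Consequently
\[
\dot Z_i=b(Z_i)+\phi\big(\mU_i,(M(\xi_i)\mE_i)\xi_i\big)+O(\delta^4+r).
\]

\step{Step 3: Conclusion.}
The field $b$ is of class $C^{1,\beta}$. Subtracting the equations for $\bar Z_i$ and $\phi Z_i^1$, we see that $\mathcal R_i=Z_i-\bar Z_i-\phi Z_i^1$ satisfies
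\[
|\dot{\mathcal R}_i|\le C|\mathcal R_i|+C|Z_i-\bar Z_i|^{1+\beta}+C\phi|\mE_i||\xi_i-\bar\xi_i|+O(\delta^4+r).
\]
By \eqref{zero} and $[\mE]_4\le C$, the last three terms are at most $C(\phi^{1+\beta}+r)$ in $[\cdot]_2$. Gronwall's lemma and Minkowski's inequality finish the proof. \qed

\section{Proof of the results for stationary ergodic initial data}\label{sec:erg}

The set of hardcore configurations is compact and metrizable for the vague topology. Let $\tau_y\omega=\omega-y$ and $\omega_i=\tau_{X_i^0/\eps}\omega$. We use the ergodic theorem \cite[Chapters 12 and 13]{DV} in the following form. Almost surely, $N\eps^3\to\lambda|\mO|$, and
\begin{equation}\label{ergodic}
\int_\mO a(x,\tau_{x/\eps}\omega)\,dx\to\int_\mO\E\,a(x,\cdot)\,dx,\qquad \frac1N\sum_ia(X_i^0,\omega_i)\to\int a\,d\widehat\Pb
\end{equation}
for all bounded continuous $a$. In the second limit, $a$ need only be defined for $x\in\mO$ and for configurations with a point at $0$. We fix such a realization.

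\subsection{Proof of Theorem \ref{th:erg}}

\step{Step 1: Local averages of the stress.}
Fix $t$ and $\ell\ge1$. Let $\sigma=\mV[f]Du$ and $\sigma_\ell^N=\frac1N\sum_j\varphi_{\ell\eps}(\cdot-\bar X_j)s_j$. Both fields are bounded, uniformly in $\ell$ and $\eps$. For $x\in\mO$ at distance at least $C\ell\eps$ from $\partial\mO$, linearizing $\Phi_t$ gives
\[
\sigma_\ell^N(\Phi_t(x))=\frac1{N\eps^3}\sum_{(y,\zeta)\in\tau_{x/\eps}\omega}\varphi_\ell(\na\Phi_t(x)y)\,s_t(x,\zeta)+O_\ell(\eps).
\]
By \eqref{ergodic}, $\|\sigma_\ell^N-\sigma\|_{L^2}$ converges as $\eps\to0$ to $\epsilon_\ell(t)$, where
\[
\epsilon_\ell(t)^2=\int_\mO\E\Big|\frac1{\lambda|\mO|}\sum_k\varphi_\ell(\na\Phi_t(x)y_k)s_t(x,\zeta_k)-\frac1{|\mO|}\int s_t(x,\cdot)\,d\kappa\Big|^2dx .
\]
By the mean ergodic theorem and dominated convergence, $\epsilon_\ell\to0$ in $L^2(0,T)$.

\step{Step 2: The interaction terms.}
We have $\mU_i=\na G*\sigma'(\bar X_i)$ with $\sigma'=\frac1N\sum_j(J*J)(\cdot-\bar X_j)s_j$. This field is bounded, has bounded support, and converges weakly to $\sigma$. Hence
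\begin{equation}\label{Ulim}
\max_i|\mU_i-u_1(t,\bar X_i)|\to0 .
\end{equation}
For the singular term, split $K=K_{\ell\eps}+\varphi_{\ell\eps}*K$:
\[
\mE_i=\frac1N\sum_{j\ne i}K_{\ell\eps}(\bar X_i-\bar X_j)s_j+K*\sigma_\ell^N(\bar X_i)+O(\ell^{-3}).
\]
The first term is bounded for fixed $\ell$. It equals $\mL_\ell(t,X_i^0,\omega_i)+o(1)$, except for the vanishing fraction of particles within distance $C\ell\eps$ of the boundary.

The function $K*\sigma_\ell^N$ has Lipschitz constant $C/(\ell\eps)$. Its value at $\bar X_i$ is thus within $C/\ell$ of its mean over $B_{\rho\eps}(\bar X_i)$, and these balls are disjoint. Moreover $K*\sigma=\na u_1$ is bounded, and continuous in $\Phi_t(\mO)$. The $L^2$ boundedness of $K*$ now gives
\begin{equation}\label{Elim}
\limsup_{\eps\to0}\big[\mE_i-\na u_1(t,\bar X_i)-\mL_\ell(t,X_i^0,\omega_i)\big]_2\le C\big(\epsilon_\ell(t)+\ell^{-1}\big).
\end{equation}
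For fixed $\ell$, all terms are bounded in $[\cdot]_2$ uniformly in $t$ and $\eps$. By Fatou's lemma, \eqref{Elim} also holds with the $L^2(0,T)$ norm on both sides.

\step{Step 3: Conclusion.}
The function $\mL_\ell$ is bounded and continuous. By \eqref{ergodic}, applied to $\int_0^T|\mL_\ell-\mL_{\ell'}|^2dt$, and by \eqref{Elim}, the family $\mL_\ell$ is Cauchy in $L^2(dt\otimes\widehat\Pb)$. This defines $\mL$.

Let $Z^{1,\ell}$ solve \eqref{Z1} with $\mL_\ell$ in place of $\mL$. It is a bounded continuous function of $(x,\omega)$ with values in $C([0,T];\R^6)$. By \eqref{ergodic}, the empirical measure of $(Z_i^0,Z^{1,\ell}(X_i^0,\omega_i))$ converges in $\mathcal W_2$ to the law of $((x,\zeta_0),Z^{1,\ell})$. Gronwall's lemma, \eqref{Ulim} and \eqref{Elim} give
\[
\lim_{\ell\to\infty}\limsup_{\eps\to0}\Big[\sup_t|Z_i^1-Z^{1,\ell}(X_i^0,\omega_i)|\Big]_2=0 .
\]
Likewise $Z^{1,\ell}\to Z^1$ in $L^2(\widehat\Pb;C([0,T];\R^6))$. The triangle inequality for $\mathcal W_2$ concludes the proof. \qed

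\subsection{Proof of Corollary \ref{cor}}

Estimate \eqref{cor1} follows from Theorem \ref{th:exp}, since $(z,Z^1)\mapsto\bar Z_t(z)+\phi Z^1(t)$ is Lipschitz. We turn to \eqref{cor2}.

\step{Step 1: Expansion of the characteristics.}
Since $u_1$ is Lipschitz, $\Phi^\phi=\Phi+\phi X^1+o(\phi)$ uniformly. Gronwall's lemma in \eqref{char} gives
\begin{equation}\label{Xiphi}
\phi^{-1}(\Xi^\phi-\Xi)\to\E^0[\xi^1\mid\zeta_0]\quad\text{in }L^2\big(f^0;C([0,T];\R^3)\big),
\end{equation}
because \eqref{Z1} is linear and its coefficients depend on $\omega$ only through $\zeta_0$.

The same holds for the characteristics of \eqref{doi}. Indeed, $\Phi^\phi_t$ and $\Phi_t$ preserve volume and are uniformly close. So $(\na u_1+B)(t,\Phi_t^\phi,\cdot)$ converges to $(\na u_1+B)(t,\Phi_t,\cdot)$ in $L^2((0,T)\times\mO;C(\Sp))$, and $B$ is Lipschitz in $\xi$.

\step{Step 2: The positions.}
Let $\vartheta$ belong to the unit ball of $\mathcal X$. By Sobolev embedding, $\vartheta$ and $\na_\xi\vartheta$ are bounded and uniformly H\"older continuous, and $a(x)=\sup_\xi|\na_x\vartheta(x,\xi)|$ is bounded in $L^p$. Put $X_i^\phi=\Phi_t^\phi(X_i^0)$. By Theorem \ref{th:exp}, \eqref{Ulim} and Step 1,
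\[
[X-X^\phi]_2\le C\eps+o(\phi).
\]
Let $\mathfrak M$ be the maximal operator. Morrey's inequality in $W^{1,4}$, on the ball of center $X_i$ and radius $\eps+|X_i-X_i^\phi|$, gives
\[
|\vartheta(X_i,\xi_i)-\vartheta(X_i^\phi,\xi_i)|\le C\big(\eps+|X_i-X_i^\phi|\big)\inf_{B_{\rho\eps}(X_i)}(\mathfrak Ma^4)^{1/4}.
\]
The balls $B_{\rho\eps}(X_i)$ are disjoint and $p>4$, so the last factor is bounded in $[\cdot]_p$. The mean over $i$ of the left side is therefore at most $C\eps+o(\phi)$.

\step{Step 3: The orientations.}
The function $\tilde\vartheta(x,\zeta)=\vartheta(\Phi_t^\phi(x),\Xi_t(x,\zeta))$ is bounded in $\mathcal X$. This is because the change of variables is bi-Lipschitz and $\na_\zeta\Xi_t$ is Lipschitz. Step 2, a Taylor expansion in $\xi$, and Theorems \ref{th:exp} and \ref{th:erg} give
\[
\langle f_N(t),\vartheta\rangle=\langle f_N(0),\tilde\vartheta\rangle+\phi\int\na_\xi\vartheta(\bar Z_t(z))\cdot\xi^1(t)\,d\mu+O(\eps)+o(\phi).
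\]
In the same way, \eqref{Xiphi} gives
\[
\langle f_\phi(t),\vartheta\rangle=\langle f^0,\tilde\vartheta\rangle+\phi\int\na_\xi\vartheta(\bar Z_t(z))\cdot\xi^1(t)\,d\mu+o(\phi).
\]
All errors are uniform in $t$ and $\vartheta$. Subtracting the two expansions proves \eqref{cor2}. \qed

\end{document}
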